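# Stable Coloring Below $n\log n$

Claude

*Autonomous unpublished manuscript*

### Faster Color Refinement for Graphs of Bounded Degree

**Abstract.** We show that the stable coloring of a bounded-degree graph can be computed in $o(n\log n)$ time. This coloring, the output of color refinement, underlies lossless graph compression, dimension reduction for linear programs, and practical isomorphism testing. Its $O((n+m)\log n)$ time bound dates from 1982 and is optimal among partition refinement algorithms. We give a randomized word RAM algorithm with expected time $O(n\log n/\log\log\log n)$ for bounded degree, and $o((n+m)\log n)$ for maximum degree $(\log n)^{o(1)}$. The algorithm stores the coloring in compressed form, so that many colors split for the price of one. It also exploits the fragility of stable colorings: a defect either forces substantial refinement or stays inside a few connected components, where it can be located without visiting most edges.

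## 1 Introduction

*Color refinement*, also known as the 1-dimensional Weisfeiler–Leman algorithm, divides the vertices of a graph into colors until counting neighbors in each color separates no further vertices. The result is the *stable coloring*. It decides fractional isomorphism [17] and shrinks linear programs without changing their optimum [10]. Kayali and Suciu [14] study it as a compression method and show that it preserves maximum flows. They also observe that a few new edges can shatter it, which leads them to a relaxed, quasi-stable notion.

On a graph with $n$ vertices and $m$ edges, the stable coloring can be found in time $O((n+m)\log n)$. This is due to Cardon and Crochemore [7] and to Paige and Tarjan [15], building on Hopcroft [12]. Berkholz, Bonsma and Grohe [6] raised the question of linear time and proved a matching $\Omega((n+m)\log n)$ bound for *partition refinement* algorithms, a class containing every algorithm then known. The same upper bound is quoted in current work [20]. We know of no earlier improvement, even for maximum degree three.

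In this paper we prove that the bound is not optimal for graphs of small degree. We use a word RAM with $\Theta(\log n)$-bit words and access to random words.

**Theorem 1.** *Fix a constant $c\ge1$. Given a graph of maximum degree at most $d$, where $d\ge2$, a randomized algorithm computes its stable coloring, with error probability $O(n^{-c})$, in expected time*
$$O\!\left(\frac{(n+m)\log n}{\log\bigl(2+\frac{\log\log n}{\log d}\bigr)}\right).$$
*The graph may be directed and may have vertex and edge labels.*

The same bound follows for testing fractional isomorphism, and for building the reduced linear program of [10] when the constraint matrix is $0/1$ with at most $d$ ones per row and column.

We begin in Sec. 3 by compressing the coloring. We contract connected pieces of the graph so that moving one piece recolors all its vertices. A piece is broken up only when nearby vertices become distinguishable, which happens few times in a graph of small degree.

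Next, in Sec. 4, we turn to the edges between pieces. In an expander these may be a constant fraction of all edges, so we cannot read them whenever a color halves. We prove a quantitative form of the fragility observed in [14]: a defect on these edges either pays for its own discovery or is confined to a few components.

Finally, in Sec. 5, we locate the confined defects by sampling and fingerprinting. A biased coin chooses between that procedure and ordinary refinement.

Our contributions are:

- a compressed representation of colorings with small total maintenance cost (Sec. 3);
- a dichotomy for the defects of an almost stable coloring (Sec. 4);
- a procedure that lists these defects, and the resulting algorithm (Sec. 5).

## 2 Background on Color Refinement

Each edge of the input graph $G$ consists of two *darts*, one at each endpoint. We write $\bar e$ for the reverse of a dart $e$, and $\bar X=\{\bar e:e\in X\}$. Let $H$ be the graph whose nodes, called *elements*, are the vertices and darts of $G$, and in which every dart is adjacent to its endpoint and to its reverse. It has $M=n+2m$ elements and maximum degree at most $d$. Elements have $O(\log n)$-bit labels, which distinguish vertices from darts and encode any directions and input labels.

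A *coloring* is a partition of the elements into *colors*. It is *stable* on a graph if elements of one color have equally many neighbors in each color. The *reduced graph* has the colors as nodes, two being adjacent if they contain adjacent elements.

Let $P^*$ be the coarsest stable coloring of $H$ that refines the labels. Its restriction to vertices is the stable coloring of $G$. Indeed, the restriction is stable. Conversely, a stable coloring of $G$ extends to $H$ by coloring $e$ with the labels and endpoint colors of $e$ and $\bar e$.

A set is *invariant* if it is a union of colors of $P^*$. A coloring is *sound* if it refines the labels and its colors are invariant. A sound coloring that is stable on $H$ equals $P^*$.

Reversal preserves invariance. If we delete the edges $e\bar e$ for an invariant set of darts, $P^*$ remains stable. In the resulting graph, elements with the same $P^*$-color therefore have equal distances to every invariant set, and their components meet the same $P^*$-colors. Refining by such data, or by neighbor counts, preserves soundness.

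**Parameters.** Logarithms are binary unless indicated. For an integer $B\ge2$, put
$$\theta=\frac1{2B},\qquad \varepsilon=B^{-3},\qquad L=B^{10},\qquad D=L^2,\qquad R=20D,\qquad \Gamma=d^{L^3}.$$
We take the largest $B$ with $\Gamma\le(\log n)^\gamma$. The absolute constant $\gamma>0$ is small enough that each of the finitely many factors $\Gamma^{O(1)}$ below is at most $(\log n)^{1/4}$. A quantity bounded by $\Gamma^{O(1)}M$ is *negligible*. In particular, it is $O(M\log n/\Gamma)$.

If no such $B$ exists, the classical algorithm meets the bound of Theorem 1. Otherwise it suffices to achieve expected time $O(M\log n/\log B)$.

## 3 Compressed Colorings

### 3.1 Sheets and Clusters

**Definition 2.** A *compressed coloring* is a sound coloring together with a set of *glued* darts, which is a union of colors and is closed under reversal. The other darts are *free*. We require the coloring to be stable on the graph $H_{\rm gl}$ obtained from $H$ by deleting $e\bar e$ for every free $e$. A *sheet* is a component of $H_{\rm gl}$. A *cluster* is the union of the colors in one component of its reduced graph.

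**Example.** Take a directed cycle whose labels repeat the word $abcd$, and glue all edges except those from $d$ to $a$. Each period is a sheet, and there is one cluster. Moving half of the sheets to a new cluster splits all four vertex colors at once.

Every cluster carries a spanning tree on its vertex colors. A tree edge is a pair $Z,\bar Z$ of glued dart colors, although other darts may also be glued. The tree is divided into subtrees of diameter less than $2D$. One is the *core*, and each of the others, a *twig*, is joined to the core by a tree edge. The vertices in twigs and their darts are *marked*. We maintain that at most a $1/L$ fraction of each cluster is marked.

The reduced graph of a cluster thus has diameter at most $18D+2\le R$ and degree at most $d$. This has two consequences.

1. A cluster has at most $d^{R+1}\le\Gamma/2$ colors. Each is within distance $R$, in $H_{\rm gl}$, of every element of the cluster.
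2. For colors $Z,Z'$ of a cluster, the ratio $|x\cap Z|/|x\cap Z'|$ is the same for all its sheets $x$. It is a fraction with numerator and denominator at most $d^R$. To see this, count the edges of $x$ between adjacent colors and multiply along a path.

Hence splitting a cluster along sheets shrinks all its colors by the same factor. A free color $X$ of a cluster $\mathcal A$ is *heavy* if $|X|>|\mathcal A|/L$.

When a cluster is built we number its colors, and call the numbers *slots*. An element stores its sheet and slot. A sheet stores its cluster and an array of its elements for each slot. A cluster stores a list of its sheets. We can then find the color of an element, or move a sheet, in constant time. We can list a color in time proportional to its size.

### 3.2 Operations

To *dissolve* a union of sheets, we free its darts, refine its vertex colors by the multisets of their dart colors, and then refine its dart colors by their endpoint colors. Each vertex with its darts becomes a sheet. The algorithm starts by dissolving all elements, colored by their labels.

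A component is *mixed* for a set $T$ if it contains two elements of one color, exactly one of which lies in $T$. To *break* a union $F$ of mixed components, we proceed as follows.

- Color each element of $F$ by its old color and its distances, within its component, to $Z\cap T$ and $Z\setminus T$ for every old color $Z$. Use colors distinct from those outside $F$.
- Perform $\Gamma$ rounds of ordinary color refinement within these components.
- Dissolve $F$.

To *chop* a cluster $\mathcal A$, we root its tree and group the tree edges by depth modulo $D$. We free the group with the fewest darts, which has at most $|\mathcal A|/D$, and all non-tree darts. Each remaining subtree is the core of a cluster without twigs.

The two main operations are the following.

**Split$(T)$**, for an invariant set $T$. Break the mixed sheets, separately in each cluster. Group the other sheets of each cluster by the set of slots that they have in $T$. Each group becomes a cluster and inherits the tree and marks. Now $T$ is a union of colors.

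**Glue$(X,Y)$**, for a heavy color $X\subseteq\mathcal A$ and an unmarked free color $Y\subseteq\mathcal C$. Glue the darts of $T=(X\cap\bar Y)\cup(\bar X\cap Y)$. Among the resulting components that meet $T$, break the mixed ones. In the others, all darts of $X\cup Y$ are glued. We separate these components from their old clusters, so that they form one new cluster, with parts $\mathcal A'\subseteq\mathcal A$ and $\mathcal C'\subseteq\mathcal C$.

- If $\mathcal A=\mathcal C$, keep the tree and marks.
- Otherwise chop $\mathcal A'$, keeping the new edges, and make the piece containing $X\cap\mathcal A'$ a twig of $\mathcal C'$. If more than a $1/L$ fraction of the resulting cluster is marked, chop it.

A *rebuild* is the initial dissolution, a break, or the formation of the new clusters on $\mathcal A'\cup\mathcal C'$. Its size is the number of elements involved. Sheets, slots and marks change only in rebuilds.

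**Lemma 3.** *Any sequence of these operations maintains a compressed coloring. The total size of all rebuilds and the number of changes to clusters are negligible. Apart from a negligible total, each operation takes time $O(|T|)$, given $T$.*

The proof is in the Appendix.

## 4 Almost Stable Colorings

A compressed coloring is stable on $H$ once reversal maps every free color onto a color. In this section we enforce this condition approximately, and describe how it can still fail.

### 4.1 Levels

The *level* of a color $X$, and of its elements, is $\lfloor\log_B|X|\rfloor$. Each free color has a *recorded level* and a *pending* flag, and each cluster has a *reference size*. These data are inherited when a cluster splits. A rebuild sets recorded levels and reference sizes to $\infty$.

A free color is *overdue* if its level is below its recorded level. A cluster is *stale* if its size is below $1-\theta$ times its reference size. We use three procedures.

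**Scan$(X)$**, for a free color $X$. Record its level and clear its flag. Compute the nonempty pieces $T=X\cap\bar Y$ over all colors $Y$. Then call Split$(T)$ and Split$(\bar T)$ for each piece.

**Renew$(\mathcal A)$**. Set the reference size to $|\mathcal A|$ and make all free colors of $\mathcal A$ pending. If its largest free color $X$ is heavy, look for an unmarked color $Y$ with $|X\cap\bar Y|\ge|X|/2^L$. Call Glue$(X,Y)$ if there is one, and Scan$(X)$ otherwise.

**Restore**. Scan overdue colors and renew stale clusters, following any fixed deterministic rule, until none remain. The state is then *at rest*.

Sec. 5 implements a fourth procedure, **Check$(k)$**, which is called only at rest. It clears the flags of all pending colors $X$ of level $k$, and calls Split on invariant sets so that each $\bar X$ becomes a union of colors.

**Lemma 4.** *At rest, (a) every dart has the same level as its reverse, and (b) if a free color $X$ is not pending, then $\bar X$ is a union of colors. If no color is pending, the coloring is $P^*$.*

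*Proof.* (a) For glued darts this follows from stability on $H_{\rm gl}$. The level of a free dart $e$ equals its recorded level. The scan that recorded it left $\bar e$ in a color no larger than the scanned one. So the level of $\bar e$ is at most that of $e$, and equality follows by symmetry.

(b) Consider the last Scan or Check applied to an ancestor $X_0\supseteq X$, and let $k$ be the level of $X_0$. This event came after the last renewal made the color pending. Since the cluster is not stale, $|X_0\setminus X|\le\theta|X_0|<B^k$. Since $X$ is not overdue, it still has level $k$. Thus $X$ consists of the darts of $X_0$ that now have level $k$. By (a), $\bar X$ consists of the darts of $\bar X_0$ that now have level $k$. This is a union of colors, because $\bar X_0$ is one.

Finally, suppose nothing is pending, and let $Y\subseteq\bar X$ be a color. Then $\bar Y\subseteq X$ is a union of colors, so $\bar Y=X$. The coloring is therefore stable on $H$, and it is sound. ∎

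The *weight* of a renewal is the size of the largest free color of its cluster, or zero if there is none. The weight of a rebuild is its size. Over the whole execution, let $W$ be the total weight and $\Lambda$ the total size of the renewed clusters.

**Lemma 5.** *We have $\Lambda=O(BM\log n)$ and $W=O(BM\log n/L)$. The number of renewals is negligible, and all calls to Restore together take time $O(M\log n/\log B)$.*

*Proof.* Between consecutive renewals involving an element, either it is rebuilt or its color shrinks by a factor $1-\theta$. This bounds $\Lambda$. Each renewal follows a change to its cluster, so Lemma 3 bounds their number.

Rebuilds contribute a negligible amount to $W$. So do renewals that call Glue, since each rebuilds at least $2^{-L}$ times its weight and $2^L\le\Gamma$. Renewals without a heavy color contribute at most $\Lambda/L$.

For a renewal that calls Scan$(X)$, charge one unit to every $e\in X$. If $\bar e$ is unmarked, the color of $e$ shrinks by a factor of at least $2^L$. Such charges total at most $M\log M/L$.

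For the remaining charges, fix a period in which $\bar e$ is marked and neither $e$ nor $\bar e$ is rebuilt. Let $a_i,b_i$ be the sizes of their colors at the $i$-th charge to $e$. The scan gives $a_{i+1},b_{i+1}\le\min(a_i,b_i)$, and staleness gives $a_{i+1}\le(1-\theta)a_i$. Hence
$$b_{i+3}\le a_{i+2}\le(1-\theta)a_{i+1}\le(1-\theta)b_i.$$
So the period has $O(1+B\ell)$ charges, where $2^\ell$ is the factor by which the color of $\bar e$ shrinks in it.

The number of periods is negligible. For a sheet $x$, let $2^{\ell(x)}$ be the factor by which its cluster shrinks during its lifetime. Every color of that cluster shrinks by this factor, so $\sum_x|x|\ell(x)\le M\log M$. At most $|x|/L$ elements of $x$ are marked. The remaining charges therefore total $O(BM\log n/L)$.

A renewal takes time $O(\Gamma)$ plus a constant times its weight, apart from the negligible total in Lemma 3. A dart is scanned as overdue at most once per level and once per rebuild. This gives the time bound. ∎

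### 4.2 The Yield of a Scan

Fix a state at rest. The *yield* $y(X)$ of a free color $X$ is the total weight that would be generated by calling Scan$(X)$ and then Restore. The algorithm never computes yields. Let $H_k$ be $H_{\rm gl}$ together with the edges $e\bar e$ of the free darts of level $k$.

**Lemma 6.** *Let $X$ be a free color of level $k$, let $s=B^k$, and suppose $y(X)<s/B$. Then there are a free color $Y$ of level $k$ and a union $S$ of components of $H_k$ such that*
$$\overline{X\setminus S}=Y\setminus S,\qquad |X\cap S|\le y(X),\qquad |Y\cap S|\le y(X).$$

*Proof.* Run Scan$(X)$ and Restore, and let $S$ consist of the elements involved in some renewal or rebuild. We call the colors, sheets and clusters of the starting state *old*. Then $S$ is a union of old sheets.

Let $Z$ be an old free color. The darts of $Z$ first involved in a given event number at most its weight. For a renewal, this is because they lie in a single free color. Hence $|Z\cap S|\le y(X)$.

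The elements of an old cluster outside $S$ end in non-stale clusters that retain the old reference size. There is at most one such cluster, because $1-\theta>1/2$. So $Z\setminus S$, if nonempty, ends as a single color.

Now let $Z$ have level $k$. Its darts in $S$ end in colors of size less than $s/B$, hence of level at most $k-2$. Its other darts end in a color of size greater than $s-s/B\ge s/B$, hence of level at least $k-1$. Apply Lemma 4(a) before and after the run. It shows that an old free dart of level $k$ lies in $S$ exactly when its reverse does. Thus $S$ is a union of components of $H_k$.

The scan separated the pieces of $X$, so the final color $X\setminus S$ lies in $X\cap\bar Y$ for one old color $Y$. Therefore $\overline{X\setminus S}\subseteq Y\setminus S$. The scan also made $\bar X\cap Y$ a union of colors. The final color $Y\setminus S$ meets this set, so it lies inside it. This gives the opposite inclusion. ∎

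## 5 Algorithm

### 5.1 Checking a Level

Scanning $N$ colors of level $k$ takes time at least $Ns$, where $s=B^k$. When the yields are small, we can do better.

**Theorem 7.** *At rest, suppose that level $k$ has $N$ pending colors, with total yield $y$, lying in $Q$ clusters of total size $V$. Then Check$(k)$ can be implemented in expected time*
$$O\!\left(\varepsilon Ns+N+\frac{V}{\log\Gamma}+B^5(Qs+y)\right),$$
*apart from a negligible total over the execution. This assumes that certain randomized identity tests do not err. The probability that any of them errs is $O(n^{-c})$.*

We prove this in the Appendix, and sketch the idea here. A small sample of edges joins the sheets into groups that approximate the components of $H_k$. Within a group, we compare a color with the reverse of its presumed partner, using short random tags packed into words. This quickly finds the differences when there are few. Lemma 6 bounds the cost of reading the groups that contain true defects. A longer fingerprint, shared by all colors of a sheet, certifies that nothing was missed.

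### 5.2 The Main Loop

The yields of different colors may count the same future work, so we cannot charge their sum directly to $W$. Occasionally calling Check, and otherwise scanning a random color, solves this problem.

> **Algorithm 1**
>
> 1. Color the elements by their labels, dissolve them, and call Restore.
> 2. While some color is pending:
>    - Let $k$ be the lowest level with a pending color, and let $N$ be the number of pending colors of that level.
>    - With probability $1/(1+\varepsilon N)$, call Check$(k)$. Otherwise call Scan$(X)$ for one of these $N$ colors, chosen uniformly.
>    - Call Restore.
> 3. Output the vertex colors.

*Proof of Theorem 1.* First suppose that the identity tests are exact. Each iteration clears a flag, and flags are set only by renewals. So the algorithm terminates, and Lemma 4 shows that its output is correct. Lemma 5 bounds the time spent in Restore.

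Write $\sum_{\rm ch}$ for a sum over calls to Check. Each dart is handled by at most one such call per renewal. Hence $\sum_{\rm ch}Ns\le\Lambda$. Also, $\sum_{\rm ch}N$ is negligible, since a renewal sets at most $\Gamma$ flags.

Assign each cluster visited by Check to its latest renewal. At rest, at most one cluster retains the reference size set by that renewal. Its pending colors have not been scanned since then and are not overdue, so their levels are unchanged. A renewal is therefore assigned at most one visit per level, and only at levels that its free colors occupied. There are at most $R\log d+2$ such levels, and at each of them $s$ is at most the weight of the renewal. Summing a geometric series for the first bound, we get
$$\sum_{\rm ch}Qs\le2W,\qquad \sum_{\rm ch}\frac{V}{\log\Gamma}=O(\Lambda/L).$$

Now condition on the state at the start of an iteration. Each of the $N$ colors is scanned with exactly $\varepsilon$ times the probability of calling Check. Scanning $X$ generates weight $y(X)$ and costs $O(Bs)$. Summing over the iterations gives
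$$\mathbb E\sum_{\rm ch}y\le\frac{\mathbb E\,W}{\varepsilon},\qquad
\mathbb E[\text{cost of the random scans}]=O\Bigl(\varepsilon B\;\mathbb E\sum_{\rm ch}Ns\Bigr).$$

By Theorem 7 and Lemma 5, the checks and random scans take expected time
$$O\bigl(\varepsilon B\cdot BM\log n+B^8\cdot BM\log n/L\bigr)=O(M\log n/B).$$
The total is thus $O(M\log n/\log B)$.

Finally, run the classical algorithm in parallel and return the first answer. An erroneous identity test then costs at most $O(M\log n)$ time, and occurs with probability $O(n^{-c})$. ∎

**Discussion.** The closest precedent we know is the linear-time algorithm of Paige, Tarjan and Bonic [16] for a single function, a setting where Hopcroft's algorithm needs $\Omega(n\log n)$ time [8]. Groote, Martens and de Vink [11] show that, with two functions, partition refinement remains that slow even with an oracle modeled on [16].

Several of our tools are borrowed. Chopping uses Baker's shifting idea [5], and the sampling argument is in the spirit of Karger, Klein and Tarjan [13]. Canceling the names of internal edges comes from graph sketching [2], and Aamand et al. [1] combine it with sampling for decremental connectivity. The identity test follows Freivalds [9]. The table lookups and packed sorting follow [3, 4].

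## 6 Conclusion

We have shown that stable colorings of bounded-degree graphs can be computed in $o(n\log n)$ time. The improvement is asymptotic, and its constants rule out practical use. The theorem gives no improvement once the degree is $(\log n)^{\Omega(1)}$, so it does not cover the hard instances of [6]. It remains open whether the classical bound can be beaten for all degrees, whether randomness is needed, and whether linear time is possible.

## A Appendix

### Proof of Lemma 3

Soundness follows from the observations in Sec. 2. Stability on $H_{\rm gl}$ and the conditions on trees and marks hold by construction. We bound the three kinds of rebuild that follow the initial one.

**Breaks.** A ball of radius $2R+2$ in $H$ has at most $d^{2R+3}\le\Gamma$ elements. We show that whenever $v$ is broken, the number of colors meeting this ball around $v$ increases. Breaks then have total size at most $\Gamma M$.

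Work in the mixed component of $v$, and let $U_r$ be its ball of radius $r$ around $v$. The component meets at most two old clusters, hence at most $\Gamma$ old colors. Let $c_0$ be the coloring by old colors and distances, and let $c_i$ be the coloring after $i$ rounds.

First, $U_\Gamma$ contains two elements with equal old colors and different $c_0$-colors. To see this, choose an old color $Z$ that meets both $T$ and its complement in this component. If both $Z\cap T$ and $Z\setminus T$ meet $U_\Gamma$, take an element of each. Otherwise, take a shortest path from $v$ to one that does not. Its first $\Gamma+1$ elements have distinct distances to that set, and two of them share an old color.

Second, for some $r\le2R+1$, the balls $U_r$ and $U_{r+1}$ meet the same old colors. Indeed, $U_R$ meets all colors of the cluster of $v$. If $U_{R+1}$ meets another color, then $U_{2R+1}$ meets all colors of both clusters.

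Suppose that, within $U_{r+1}$, equal old colors imply equal $c_\Gamma$-colors. We claim that for $i\le\Gamma$, each $u\in U_i$ has the $c_{\Gamma-i}$-color of some element of $U_r$. This is clear for $i=0$. For the inductive step, let $u$ be adjacent to $w\in U_{i-1}$, and choose $w'\in U_r$ with the same $c_{\Gamma-i+1}$-color as $w$. Then $w'$ has a neighbor $u'\in U_{r+1}$ with the $c_{\Gamma-i}$-color of $u$. Some element of $U_r$ has the old color of $u'$, and hence its $c_\Gamma$-color. This proves the claim.

It follows that equal old colors imply equal $c_0$-colors throughout $U_\Gamma$, a contradiction. So the break separates two previously equal elements of $U_{r+1}$.

**Gluing different clusters.** Consider the potential
$$\Phi=(\text{number of tree darts})-(\text{number of marked elements})/L.$$
It starts at zero, never exceeds $M$, and is unchanged by splitting along sheets. A break lowers it by at most the size of the break.

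Since $X$ is heavy, the new tree edge adds more than $2|\mathcal A'|/L$ darts. Chopping $\mathcal A'$ loses at most $|\mathcal A'|/L^2$, and the new marks lose at most $|\mathcal A'|/L$. So $\Phi$ increases by at least $|\mathcal A'|/(2L)$. The optional second chop cannot decrease $\Phi$, because it removes marks from more than a $1/L$ fraction of the cluster and $D=L^2$.

Moreover, $|\mathcal C'|\le\Gamma^2|Y\cap\mathcal C'|\le\Gamma^2|\mathcal A'|$. These rebuilds therefore have negligible total size.

**Gluing a cluster to itself.** This reduces the number of free colors in the cluster of each element of $\mathcal A'$. It happens at most $\Gamma$ times to an element between its other rebuilds.

**Time.** A rebuild takes $\Gamma^{O(1)}$ time per element, using breadth-first search and bucketing. In Split, we count the elements of $T$ in each slot of each sheet that meets $T$. We then bucket the unmixed ones by cluster and by a bit mask of slots, and move them. This takes time $O(|T|)$. Creating or changing a cluster record takes $\Gamma^{O(1)}$ time, and happens only in a rebuild or when a color is created. At most $M$ colors are ever created. ∎

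### Comparing Packed Strings

**Lemma 8.** *Fix an alphabet of size $(\log n)^{O(1)}$ with a blank letter. After $o(n)$ preprocessing, given two packed strings of total length $\ell$, we can list all positions holding a nonblank letter whose multiplicities in the two strings differ. The time is $O(1+\ell/\sqrt{\log n})$ plus the size of the output.*

*Proof.* We may assume that the alphabet has at least $\log n$ letters. Tables of size $o(n)$ process $\kappa=\Theta(\log n/\log\log n)$ letters at a time. If $\ell\le\kappa$, one lookup suffices.

Otherwise, radix sort both strings in $O(\log\log n)$ stable one-bit passes. Merge them, canceling equal letters, to obtain the sorted set of letters with different multiplicities. Each pass or merge consumes $\Omega(\kappa)$ letters per lookup.

Now cut the inputs into chunks whose length is the smaller of $\ell$ and the alphabet size. Attach to each letter its offset in the chunk, sort each chunk, and merge it with that set. The total time is $O(\ell(\log\log n)^2/\log n)$ plus the output. ∎

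### Proof of Theorem 7

**Stored data.** Let $t=\lceil\log^4n\rceil$. At the start, give each dart independent uniform tags $h(e),h'(e)\in\mathbb Z_t$. Each sheet stores a packed string with one record
$$(\mathrm{slot}(e),h(e),h(\bar e),h'(e),h'(\bar e))$$
for each of its free darts.

Fix a prime $p=\Theta(M^{c+3})$. Choose independent uniform values $\alpha_i,\beta_i\in\mathbb F_p$ for each slot number $i$, and $r_x\in\mathbb F_p$ whenever a sheet $x$ is built. For a free dart, put
$$\varphi(e)=\alpha_{\mathrm{slot}(e)}\,\beta_{\mathrm{slot}(\bar e)}\,r_{\mathrm{sheet}(\bar e)}.$$
Each sheet divides its free slots into packets of at most $\lfloor\log\Gamma\rfloor$ slots, and stores the sum of $\varphi$ for every subset of each packet. It can then sum $\varphi$ over any set of free slots in time $O(1+|x|/\log\Gamma)$.

Maintaining these data costs $\Gamma^{O(1)}$ per rebuilt element, including updates to neighboring sheets. Until the last paragraph, we regard the $\alpha_i,\beta_i,r_x$ as indeterminates, so that identity tests are exact.

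**Step 1: match colors.** Each pending color $X$ of level $k$ picks a uniform dart and points to the color of its reverse. If that color is not pending and has size $|X|$, it equals $\bar X$ by Lemma 4(b), and $X$ is finished. Two colors that point to each other are *matched*, and they may coincide. For every other $X$ we compute $\bar X$ directly.

Call $X$ *lucky* if $y(X)<s/B$ and it is either finished or matched with the color $Y$ of Lemma 6. Suppose $y(X)<s/B$.

- If $Y$ is not pending, then $\bar Y$ is a union of colors of level $k$ that includes $X$. Since $|\bar Y\setminus X|<s$, we have $\bar Y=X$, and $X$ is finished.
- If $Y$ is pending, the two colors fail to point to each other with probability at most $2y(X)/s$.

If instead $y(X)\ge s/B$, then $Bs\le B^2y(X)$. So spending $O(Bs)$ on every unlucky color costs $O(B^2y)$ in expectation.

Let $E$ be the union of the matched colors, so that $|E|\le NBs$. A dart $e\in X$, with $X$ matched to $Y$, is *regular* if $\bar e\in Y$, and an *exception* otherwise. The expected number of exceptions is $O(B^2y)$. We must list them all, and may assume that $E$ is nonempty.

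**Step 2: sample.** The $Q$ clusters have at most $QBs$ sheets. Put $J=\lceil\varepsilon Ns\rceil$, choose $j$ uniformly from $\{0,\ldots,J-1\}$, and sample $j$ independent uniform darts of $E$. For each regular sample $e$, join the sheets of $e$ and $\bar e$. Call the resulting components *groups*. Each lies in one component of $H_k$. Alias tables [19] on colors and sheets implement this step in time $O(N+QBs+J)$.

A regular dart is *crossing* if its reverse is in another group. Let $\Psi$ be any function of the groups that never decreases under merging and has a range of length $\rho$. Let $\delta(e)$ be its increase if the groups of $e$ and $\bar e$ are merged. The expected increase from the next sample is $|E|^{-1}\sum_{e\text{ crossing}}\delta(e)$. Averaging over $j$ gives
$$\mathbb E\sum_{e\text{ crossing}}\delta(e)\le\frac{|E|\rho}{J}\le B^4\rho.$$

Taking $\Psi$ to be minus the number of groups shows that the expected number of crossing darts is at most $B^5Qs$.

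For $e$ in a matched pair $X,Y$, let $w(e)$ count the darts of $X\cup Y$ in its group. Take $\Psi$ to be the sum of $w\log w$ over matched pairs and groups. Merging parts of sizes $w,w'$ increases it by at least $\min(w,w')$, and $\rho\le|E|\log M$. Hence
$$\mathbb E\sum_{e\text{ crossing}}\min\bigl(w(e),w(\bar e)\bigr)\le B^5Ns\log M.\tag{1}$$

**Step 3: form blocks.** There may be too many groups to handle separately. Give each an independent uniform *address* among $K=\lceil\varepsilon s\rceil$ values. A *block* consists of the sheets of one cluster with one address. Write $X_a$ for the darts of $X$ with address $a$.

For $X$ matched to $Y$ and $X_a\ne\emptyset$, the *cell* $(X,a)$ belongs to the block containing $X_a$. Its size and discrepancy are
$$z=|X_a|+|Y_a|,\qquad \Delta=X_a\,\triangle\,\overline{Y_a}.$$
The set $\Delta$ includes all exceptions in $X_a$. There are at most $NK$ cells, and $\sum z\le2NBs$. Also, $\sum|\Delta|$ is at most twice the number of exceptions and crossing darts, so
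$$\mathbb E\sum|\Delta|=O(B^2y+B^5Qs).\tag{2}$$

If a block makes up a fraction $\eta$ of its cluster, put $\mu=\lceil s\eta\rceil$. For each of its cells, $\mu\le|X_a|\le B\mu$. We process the blocks in nondecreasing order of $\mu$, found by counting sort. On finishing a block, we will know $\Delta\cap X_a$ for each of its cells.

If $e\in\Delta$ satisfies $e\in X$ and $\bar e\in Y$, exactly one of $e,\bar e$ has an address other than $a$. Call $e$ *known* if that dart lies in an earlier block. We can place $e$ on a list for this cell when that block is finished. Let $u$ be the number of other, *unknown*, elements of $\Delta$. These definitions do not involve the tags.

For each block, concatenate the strings of its sheets. An index of sheet boundaries in each word converts positions to darts in constant time. The two blocks relevant to a cell have total size at most $\Gamma^2z$.

**Step 4: compare a cell.** By table lookups, extract the tags $h(e)$ for $e\in X_a$ and $h(\bar f)$ for $f\in Y_a$, replacing other records by blanks. Cancel each known element by appending its tag to the opposite string. Apply Lemma 8, and test every reported dart for membership in $\Delta$ by looking at its reverse. Let $\Delta'\subseteq\Delta$ consist of the known elements and those just found.

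Next, compare the sums of $h'$ over $X_a\setminus\Delta'$ and $\overline{Y_a}\setminus\Delta'$, again by table lookups. If they differ, inspect the entire cell and set $\Delta'=\Delta$. Since $h'$ is independent of $h$, we end with $\Delta'\ne\Delta$ with probability at most $1/t$.

The packed operations cost $O(1+\Gamma^2z/\sqrt{\log n})$ per cell, which totals $O(N+\varepsilon Ns)$. A dart common to both sides is reported with probability at most $u/t$. All unknown elements are found if their $h$-tags are distinct, which fails with probability at most $u^2/t$. Thus the remaining expected cost of the cell is
$$O\bigl(|\Delta|+z\min(1,u^2/t)\bigr)=O\bigl(|\Delta|+z\min(1,u/\sqrt t)\bigr).$$
Equation (2) covers the first term. For the second, assign each cell to the first case that applies.

1. *$X$ is unlucky.* Its cells have total size at most $2Bs$, which Step 1 covers.

2. *$X_a\cup Y_a$ meets the set $S$ that Lemma 6 gives for $X$.* This set is a union of groups, at most $2y(X)$ of which meet $X\cup Y$. A dart outside $S$ shares an address with one of those with probability at most $2y(X)/K$. These cells of $X$ have expected total size at most $2y(X)+4Bs\,y(X)/K=O(B^4y(X))$.

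3. *$|\Delta|\ge z/2$.* Equation (2) covers these cells.

4. *All other cells.* Here $X_a\cup Y_a$ contains no exception, and $|X_a|,|Y_a|\ge z/4$. Each unknown element comes from a crossing dart $f\in X_a\cup Y_a$ whose reverse lies in a later block. That block has $\mu\ge z/(4B)$.

   Let $\hat w(f)$ count the darts of $X\cup Y$ with the address of $f$. Then
   $$z\le4B\min\bigl(\hat w(f),\hat w(\bar f)\bigr).$$
   Given the groups, $\mathbb E[\hat w(f)-w(f)]\le2Bs/K\le2B^4$. Each crossing dart accounts for at most two unknown elements. By (1), the expected sum of $zu/\sqrt t$ over these cells is
   $$O(B^6Ns\log n/\sqrt t)=O(\varepsilon Ns).$$

**Step 5: certify the block.** For each of its cells, put $X^\circ=X_a\setminus\Delta'$ and $Y^\circ=\{f\in Y_a:\bar f\notin\Delta'\}$. Test the single identity
$$\sum_X\sum_{e\in X^\circ}\varphi(e)=\sum_X\alpha_{\mathrm{slot}(X)}\,\beta_{\mathrm{slot}(Y)}\sum_{f\in Y^\circ}r_{\mathrm{sheet}(f)},\tag{3}$$
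where $X$ ranges over the matched colors of the cluster. If it fails, inspect all darts of $E$ in the block.

If $\Delta'=\Delta$ in every cell, then $\overline{X^\circ}=Y^\circ$ and (3) holds. Conversely, suppose some $e\in X^\circ$ has $\bar e\notin Y_a$. Then the monomial $\varphi(e)$ occurs on the left with a coefficient between $1$ and $M<p$, and does not occur on the right. So in every case we finish with $\Delta\cap X_a$ exactly. The test fails with probability at most $\Gamma/t$, so the extra inspections cost $O(\Gamma|E|/t)=O(\varepsilon Ns)$ in expectation.

Over all blocks, the stored subset sums give the left sides in time $O(QBs+V/\log\Gamma+\sum|\Delta|)$. For the right sides, compute $\sum_x|x\cap\text{slot }1|\,r_x$ once per block. By the proportionality in Sec. 3.1, multiplying this by a fixed ratio gives $\sum_{f\in Y_a}r_{\mathrm{sheet}(f)}$. The ratio is stored modulo $p$ when the cluster is built. Each cell then costs $O(1+|\Delta|)$.

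**Step 6: split.** Clear the $N$ flags. Call Split on each directly computed $\bar X$. For each matched $X$, call Split on its set of exceptions $T_X=X\setminus\bar Y$ and on $\overline{T_X}$. These sets are invariant and have expected total size $O(B^2y)$. Afterwards
$$\bar X=(Y\setminus T_Y)\cup\overline{T_X}$$
is a union of colors, as required.

The sets passed to Split do not depend on the tags. We pass them in a fixed order and shuffle each one, so their presentation does not depend on the tags either. The sequence of compressed colorings is therefore independent of $h$ and $h'$, which justifies reusing the tags in every call.

Finally, the execution with exact tests is independent of the values of $\alpha_i,\beta_i,r_x$. It performs at most $\Lambda M=O(M^3)$ tests, each of degree three. A nonzero polynomial of degree three vanishes at a uniform point with probability at most $3/p$ [18]. So the actual execution differs from it with probability $O(M^3/p)=O(n^{-c})$. ∎
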